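\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\io}{\iota}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Hereditary $\ell^1$-structure of mixed Tsirelson spaces]{A short proof of the Leung--Tang theorem on subspaces of mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Leung and Tang. For a block subspace $Y$ of a mixed Tsirelson space whose families have indices increasing to $\omega^{\omega^\xi}$, the theorem asserts the equivalence of three properties:
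\begin{enumerate}
\item the parameters of the space satisfy a condition $(\dagger)$, and each block subspace of $Y$ has a block sequence equivalent to a subsequence of the basis;
\item each block subspace of $Y$ has an $\ell^1$-$\cS_{\omega^\xi}$-spreading model;
\item each block subspace of $Y$ has Bourgain $\ell^1$-index above $\omega^{\omega^\xi}$.
\end{enumerate}
It also asserts that such a $Y$ is arbitrarily distortable. Our proof uses no norming trees, and it does not need the original hypothesis that the families be tame.
\end{abstract}
\maketitle

\section{Introduction}

Mixed Tsirelson spaces were defined by Argyros and Deliyanni \cite{AD} on the model of the spaces of Tsirelson \cite{T} and Schlumprecht \cite{S}. They can have a rich finite dimensional $\ell^1$-structure without containing $\ell^1$. Kutzarova and Lin \cite{KL} found an $\ell^1$-spreading model in Schlumprecht's space, and Argyros, Deliyanni and Manoussakis \cite{ADM} found spreading models of order $\omega$ in all block subspaces of certain mixed Tsirelson spaces. Leung and Tang treated general families, first for the Bourgain index \cite{LT1} and then for spreading models \cite{LT2}. In \cite[Theorem 8]{LT3} they proved that the hereditary forms of the two properties agree, characterized them in terms of subsequences of the basis, and deduced arbitrary distortability. An analogue for partly modified spaces was later obtained in \cite{KLMT}, and related minimality results appear in \cite{MP}.

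The proof in \cite{LT3} rests on a shift lemma, a four-part decomposition of a norming tree and a tree splitting lemma, and it assumes that the families are tame. It also imports two theorems on subsequences of the basis from \cite{LT2}, where a further analysis of norming trees is carried out. The argument in \cite{KLMT} likewise rebuilds a norming tree node by node. In this paper we prove the theorem (Theorem \ref{main} below), together with the two imported results, directly from the implicit equation of the norm. There are three main points.
\begin{itemize}
\item A large index is incompatible with an upper estimate of Tsirelson type (Proposition \ref{flat}). This one fact supplies the vectors from which copies of the basis are built, shows that $(\dagger)$ is necessary, and gives half of the distortion.
\item The equivalence with a subsequence of the basis follows by induction on the number of vectors, if the estimate is made against a norm that allows four successive pieces (Proposition \ref{equiv}). Tameness plays no role.
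\item The vectors of the spreading model can be built by alternately adding a vector and averaging. A two-case estimate then keeps them bounded (Proposition \ref{model}).
\end{itemize}
The constants in the first two points do not depend on the subspace, which is what the definition of distortion calls for.

Several ingredients are borrowed. Rapidly increasing sequences come from \cite{S,GM}, and Lemma \ref{cut} is the usual way of estimating them. Carrying a bounded number of pieces through an induction is an idea of Casazza, Johnson and Tzafriri \cite{CJT}, also used in \cite[Lemmas 1 and 6]{LT3}. Lemma \ref{average} follows the argument of \cite[Lemmas 2 and 3]{LT3}, and Lemma \ref{basis} is a form of \cite[Lemma 19]{LT1}. The iteration in Proposition \ref{flat} is in the spirit of James \cite{Ja}. Vectors with many layers go back to \cite{KL,ADKM}, and the lower estimate in Proposition \ref{model} is that of \cite{LT2}. The distorting norms are those of \cite{LT3}.

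We write $[M]$ and $[M]^{<\infty}$ for the infinite and the finite subsets of an infinite set $M\subseteq\N$, and $E<F$ for $\max E<\min F$. A \emph{spreading} of $\{m_1<\dots<m_r\}$ is a set $\{n_1<\dots<n_r\}$ with $n_i\ge m_i$ for all $i$. A family $\F\subseteq[\N]^{<\infty}$ is \emph{regular} if it is hereditary (closed under subsets), closed under spreadings, and compact in $2^\N$. Nonempty finite sets $E_1<\dots<E_r$ are \emph{$\F$-admissible} if $\{\min E_1,\dots,\min E_r\}\in\F$. For regular $\F$, admissibility survives shrinking or deleting sets. The unions of $\F$-admissible sequences of members of $\G$ form the family $\F[\G]$. The sets with at most $k$ elements form $\A_k$.

The Schreier families \cite{AA} are $\cS_0=\A_1$, $\cS_1=\{F:|F|\le\min F\}$ and $\cS_{\beta+1}=\cS_1[\cS_\beta]$. At a countable limit $\beta$ one fixes $\eta_n\uparrow\beta$ and lets $F\in\cS_\beta$ when $F\in\cS_{\eta_n}$ for some $n\le\min F$. The \emph{index} $\io(\F)$ of a regular family is the ordinal $\alpha$ for which the $\alpha$th Cantor--Bendixson derivative of $\F$ is $\{\emptyset\}$.

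Let $(e_k)$ be the unit vectors of $c_{00}$, and let $Ex$ be the restriction of $x$ to $E$. Fix regular families $(\F_n)$ and a nonincreasing null sequence $(\theta_n)$ in $(0,1)$. The space $X=T[(\theta_n,\F_n)_{n=1}^\infty]$ is the completion of $c_{00}$ in the norm determined by
\begin{equation}\label{norm}
\|x\|=\max\{\|x\|_{c_0},\ \max_n\theta_n\|x\|_n\},
\end{equation}
where $\|x\|_n=\|x\|_{\F_n}$ and
\[
\|x\|_{\F}=\max\Bigl\{\sum_l\|E_lx\|:(E_l)\text{ is $\F$-admissible}\Bigr\}.
\]
\emph{As in \cite{LT3}, we assume throughout that the indices $\alpha_n=\io(\F_n)$ are nondecreasing and that}
\[
1<\alpha_n<\sup_m\alpha_m=\Omega:=\omega^{\omega^\xi},\qquad 0<\xi<\omega_1 .
\]
The basis $(e_k)$ is $1$-unconditional, and $X$ is reflexive \cite{AD}. A \emph{block sequence} is a sequence of nonzero vectors with successive finite supports, and a \emph{block subspace} is the closed span of an infinite one.

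Replacing $\F_n$ by $\A_1\cup\F_1\cup\dots\cup\F_n$ changes neither the norm nor $\alpha_n$. So we take $\A_1\subseteq\F_1\subseteq\F_2\subseteq\cdots$. Then $\|x\|_n$ is nondecreasing in $n$ and
\[
\|x\|\le\|x\|_n\le\min\{\theta_n^{-1}\|x\|,\|x\|_{\ell^1}\}.
\]
Grouping the sets of an admissible sequence gives, for any regular $\G$,
\begin{equation}\label{group}
\theta_n\|x\|_{\G[\F_n]}\le\|x\|_{\G}.
\end{equation}

\section{Technical preliminaries}

We use three standard facts about families of finite sets.
\begin{enumerate}
\item[(F1)] If $\F$ and $\G$ are regular, so are $\F\cup\G$ and $\F[\G]$. The first has index $\max\{\io(\F),\io(\G)\}$ and the second has index $\io(\G)\cdot\io(\F)$ \cite[Proposition 3.1]{C}. A regular family has finite index $k$ exactly when its largest members have $k$ elements. Also $\io(\cS_\beta)=\omega^\beta$ \cite[Proposition 4.10]{AA}.
\item[(F2)] If $\F$ and $\G$ are hereditary and $M\in[\N]$, there is $N\in[M]$ with $\F\cap[N]^{<\infty}\subseteq\G$ or $\G\cap[N]^{<\infty}\subseteq\F$ \cite[Theorem 1.1]{G}. For regular families with $\io(\F)<\io(\G)$, only the first alternative can occur.
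\item[(F3)] For $\beta<\omega_1$, $\delta>0$ and $N\in[\N]$, there is a probability measure, supported on a member of $\cS_{\beta+1}\cap[N]^{<\infty}$, that gives mass less than $\delta$ to every member of $\cS_\beta$ \cite[Proposition 3.6]{OTW}.
\end{enumerate}

When a block sequence $(w_i)$ is understood, put $q_i=\max\supp w_i$ and $q(A)=\{q_i:i\in A\}$. The first lemma separates the blocks that are cut by an admissible sequence from those that are not.

\begin{lemma}\label{cut}
Let $\|\cdot\|_*$ be a $1$-unconditional norm on $c_{00}$, let $(w_i)_{i\in I}$ be a finite block sequence, and write $x_A=\sum_{i\in A}a_iw_i$ for given scalars $(a_i)$. If $\F$ is regular and $(E_l)$ is $\F$-admissible, there are $J\subseteq I$ and nonempty subsets $I_1<\dots<I_r$ of $I\setminus J$, $r\ge0$, such that
\[
\sum_l\|E_lx_I\|_*\le\sum_s\|x_{I_s}\|_*+\sum_{i\in J}|a_i|\sum_l\|E_lw_i\|_* .
\]
Moreover, $q(J)\in\F$, the sequence $(q(I_s))$ is $\F$-admissible, and the sets $q(I_s)$ and $\{q_i\}$, $i\in J$, together form an $\F[\A_2]$-admissible sequence.
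\end{lemma}

\begin{proof}
Let $J$ consist of the $i$ for which $\supp w_i$ meets at least two of the sets $E_l$. For each $l$, collect the $i$ for which $\supp w_i$ meets $E_l$ and none of the others. Let $(I_s)$ list the nonempty collections. The inequality follows from unconditionality.

The sets $I_s$ and $\{i\}$, $i\in J$, are successive when suitably ordered. Assign to $I_s$ the $l$ that defines it, and to $\{i\}$ the last $l$ such that $E_l$ meets $\supp w_i$. This assignment is nondecreasing, and it is one-to-one on each of the two kinds of sets. If $l$ is assigned to $P$, then $\min q(P)\ge\min E_l$. The remaining assertions follow because $\F$ is regular.
\end{proof}

For nonnegative coefficients $(b_i)$, let
\[
b_I(\G)=\max\Bigl\{\sum_{i\in J}b_i: J\subseteq I,\ q(J)\in\G\Bigr\}.
\]
If $\|w_i\|\le1$ and $x_A=\sum_{i\in A}b_iw_i$, Lemma \ref{cut} gives successive subsets $I_s$ of $I$ such that $(q(I_s))$ is $\F_n$-admissible and
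\begin{equation}\label{cutn}
\|x_I\|_n\le\sum_s\|x_{I_s}\|+\theta_n^{-1}b_I(\F_n).
\end{equation}

The next lemma makes the last term small. A \emph{tree} is a set $\T$ of nonempty finite sequences, its \emph{nodes}, that is closed under taking nonempty initial segments. If $\T$ has no infinite branch, its \emph{order} $o(\T)$ is the number of steps needed to exhaust it by transfinitely deleting maximal nodes. For instance, the nonempty members of $\cS_\beta$ form a tree of order $\omega^\beta$. In a \emph{block tree} all nodes are block sequences.

\begin{lemma}\label{average}
Let $\G$ be regular, $\io(\G)<\omega^\beta<\omega_1$ and $\delta>0$. Every block tree $\T$ with $o(\T)\ge\omega^{\beta+2}$ has a node $(w_i)_{i\in I}$ that admits convex coefficients $(b_i)_{i\in I}$ with $b_I(\G)\le\delta$. In particular, every infinite block sequence admits such coefficients on some $I\in\cS_{\beta+2}$.
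\end{lemma}

\begin{proof}
Let $\cH$ be the hereditary family of all spreadings of sets $q(J)$, where $(w_i)_{i\in I}\in\T$ and $J\subseteq I$. For any $N=\{n_1<n_2<\cdots\}$, the map $(w_i)_{i\in I}\mapsto\{n_{q_i}:i\in I\}$ sends $\T$ into $\cH\cap[N]^{<\infty}$ and preserves proper extension. Since $o(\T)>\omega^{\beta+1}$, its range is not contained in $\cS_{\beta+1}$. Two applications of (F2) therefore give $N$ with
\[
\cS_{\beta+1}\cap[N]^{<\infty}\subseteq\cH,\qquad \G\cap[N]^{<\infty}\subseteq\cS_\beta .
\]
Take the measure given by (F3). Its support is a spreading of some $q(J)$ as above. Transfer its masses to $J$ in order, and put $b_i=0$ on $I\setminus J$. A subset of $q(J)$ that belongs to $\G$ corresponds to a member of $\G\cap[N]^{<\infty}$, so it has mass less than $\delta$.

For the last assertion, use the tree of all $(w_i)_{i\in I}$ with $\emptyset\ne I\in\cS_{\beta+2}$.
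\end{proof}

For an ordinal $\alpha>0$, define $\ell(\alpha)$ by $\omega^{\ell(\alpha)}\le\alpha<\omega^{\ell(\alpha)+1}$. Then $\ell(\alpha\alpha')=\ell(\alpha)+\ell(\alpha')$. For $\delta>0$, put
\[
g(\delta)=\max\{\ell(\alpha_{n_s}\cdots\alpha_{n_1}):\theta_{n_1}\cdots\theta_{n_s}>\delta\}\qquad(\max\emptyset=0).
\]
Only finitely many products occur here, and $g(\delta)<\omega^\xi$.

\begin{lemma}\label{basis}
For all $\delta>0$ and $M\in[\N]$, there is a convex combination $u$ of $(e_k)_{k\in M}$ with $\|u\|\le2\delta$ and $\supp u\in\cS_{g(\delta)+3}$.
\end{lemma}

\begin{proof}
By recursion on the least $d\ge1$ with $\theta_1^d\le\delta$, define
\[
\cL_\delta=\A_1\cup\bigcup_{\theta_j>\delta}\F_j[\cL_{\delta/\theta_j}].
\]
By (F1), $\cL_\delta$ is regular, and its index is either $1$ or one of the products in the definition of $g(\delta)$. Thus $\io(\cL_\delta)<\omega^{g(\delta)+1}$. We check by induction on $d$ that
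\[
\|x\|\le\delta\|x\|_{\ell^1}+\max_{F\in\cL_\delta}\|Fx\|_{\ell^1}\qquad(x\in c_{00}).
\]
This is clear if $\|x\|=\|x\|_{c_0}$, or if $\|x\|=\theta_j\|x\|_j$ with $\theta_j\le\delta$. Otherwise $\|x\|=\theta_j\sum_l\|E_lx\|$, where $\theta_j>\delta$ and $(E_l)$ is $\F_j$-admissible. Apply the inequality for $\delta/\theta_j$ to each $E_lx$ and add. The resulting sets $F_l\subseteq E_l$ have union in $\cL_\delta$, which proves the inequality.

Now apply Lemma \ref{average} to $(e_k)_{k\in M}$ with $\G=\cL_\delta$ and $\beta=g(\delta)+1$.
\end{proof}

\section{Main results and proofs}

An \emph{$\ell^1$-$K$-tree} is a tree whose nodes $(w_i)$ are normalized and satisfy $\|\sum a_iw_i\|\ge K^{-1}\sum|a_i|$ for all scalars. The \emph{Bourgain index} $I(Z)$ of a block subspace $Z$ is the supremum, over all $K$, of the orders of the $\ell^1$-$K$-trees in $Z$. Allowing only block trees gives $I_b(Z)$. Judd and Odell proved that $I_b(Z)=I(Z)$ as soon as one of them is at least $\omega^\omega$ \cite[Corollary 5.13]{JO}. A normalized sequence $(x_k)$ is an \emph{$\ell^1$-$\cS_\beta$-spreading model} if the sequences $(x_k)_{k\in F}$, $\emptyset\neq F\in\cS_\beta$, form an $\ell^1$-$K$-tree for some $K$.

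Put $\gamma(\ep,m)=g(\theta_m/\ep)$. The condition of Leung and Tang reads:
\begin{itemize}
\item[$(\dagger)$] for some $\ep>0$, every $\beta<\omega^\xi$ admits an $m$ with $\gamma(\ep,m)+2+\beta<\ell(\alpha_m)$.
\end{itemize}

We begin with the only consequence of a large index that will be needed.

\begin{proposition}\label{flat}
Let $Z$ be a block subspace with $I_b(Z)>\Omega$. For every $n$, there is a finitely supported $x\in Z$ with
\[
\|x\|>\max\{\|x\|_{c_0},\ \theta_1\|x\|_n\}.
\]
\end{proposition}

\begin{proof}
Suppose that this fails for some $n$. Let $\G_0=\A_1$ and $\G_{d+1}=\F_n[\G_d]$. We claim that for every finite normalized block sequence $(w_i)_{i\in I}$ in $Z$ and all $b_i\ge0$, the vector $x_I=\sum_{i\in I}b_iw_i$ satisfies
\begin{equation}\label{iterate}
\|x_I\|\le\theta_1^d\sum_{i\in I}b_i+d\,\theta_n^{-1}b_I(\G_d).
\end{equation}
For $d=0$ this is the triangle inequality. Assume it for $d$. If $\|x_I\|\le\|x_I\|_{c_0}$, then $\|x_I\|\le\max b_i\le b_I(\G_{d+1})$. Otherwise $\|x_I\|\le\theta_1\|x_I\|_n$. Use (\ref{cutn}), and then (\ref{iterate}) for each $I_s$. Since
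\[
\sum_s b_{I_s}(\G_d)\le b_I(\G_{d+1})\quad\text{and}\quad b_I(\F_n)\le b_I(\G_{d+1}),
\]
we obtain (\ref{iterate}) for $d+1$.

For some $K$, the space $Z$ has an $\ell^1$-$K$-block tree of order at least $\Omega$. As $\io(\G_d)=\alpha_n^d<\Omega$, Lemma \ref{average} and (\ref{iterate}) give $K^{-1}\le\theta_1^d+d\,\theta_n^{-1}\delta$ for all $d$ and all $\delta>0$. This is impossible.
\end{proof}

Next we turn these vectors into a copy of a subsequence of the basis.

\begin{proposition}\label{equiv}
There is a constant $C$, depending only on $X$, with the following property. If all block subspaces of a block subspace $Z$ have block index greater than $\Omega$, then there are a normalized block sequence $(z_i)$ in $Z$ and integers $k_1<k_2<\cdots$ such that $k_i\le\min\supp z_i$ and
\[
\Bigl\|\sum a_ie_{k_i}\Bigr\|\le\Bigl\|\sum a_iz_i\Bigr\|\le C\Bigl\|\sum a_ie_{k_i}\Bigr\|\qquad((a_i)\in c_{00}).
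\]
\end{proposition}

\begin{proof}
We first dispose of the families of finite index. Let $p$ be least with $\alpha_p\ge\omega$, and put
\[
\|x\|_*=\max\{\|x\|_{c_0},\ \max_{j\ge p}\theta_j\|x\|_j\}.
\]
Then $\theta_p\|x\|\le\|x\|_*\le\|x\|$. There is $R\in\N$ such that each $x\in c_{00}$ satisfies
\begin{equation}\label{finite}
\|x\|\le\sum_l\|E_lx\|_*\quad\text{for some $E_1<\dots<E_r$ with $r\le R$.}
\end{equation}
If $p=1$, take $R=1$. In general, if $\|x\|>\|x\|_*$, then (\ref{norm}) gives $\|x\|\le\theta_1\sum\|E_lx\|$ with at most $\alpha_{p-1}$ successive sets. Split in the same way each piece on which the two norms differ, and stop after $d$ rounds, where $\theta_1^d\le\theta_p$. Each final piece either has equal norms or carries a factor at most $\theta_p$. So $R=\alpha_{p-1}^d$ works.

For $j\ge p$ we have $8R\cdot\alpha_j<\alpha_j+\omega\le\alpha_j\cdot2$. By (F1) and (F2), there are infinite sets $M_p\supseteq M_{p+1}\supseteq\cdots$ with
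\begin{equation}\label{two}
\F_j[\A_{8R}]\cap[M_j]^{<\infty}\subseteq\A_2[\F_j].
\end{equation}
Choose $m_i$, $k_i$ and a normalized $z_i\in Z$ recursively, in this order, so that $p\le m_1<m_2<\cdots$ and
\[
k_i\in M_{m_i},\quad \supp z_i\subseteq[k_i,k_{i+1}),\quad \|z_i\|_{m_i}\le\theta_1^{-1},\quad \theta_{m_{i+1}}\|z_i\|_{\ell^1}\le2^{-i}.
\]
The vector $z_i$ comes from Proposition \ref{flat}, applied to a tail of $Z$. Take $k_1$ so large that all $R$-element subsets of $[k_1,\infty)$ belong to $\F_p$. With $c=2/(\theta_1\theta_p)$, inequality (\ref{group}) then gives
\begin{equation}\label{zflat}
\|z_i\|_{\F_j[\A_R]}\le\theta_p^{-1}\|z_i\|_j\le c\qquad(j\le m_i).
\end{equation}

For finite $I$, write $x_I=\sum_{i\in I}a_iz_i$ and $y_I=\sum_{i\in I}a_ie_{k_i}$. Since $k_i\le\min\supp z_i$, an admissible splitting of $y_I$ induces one of $x_I$. Hence $\|y_I\|\le\|x_I\|$, by (\ref{norm}) and induction on $|I|$. For the other estimate we prove, again by induction on $|I|$, that
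\begin{equation}\label{four}
\|x_I\|_*\le c\,\|y_I\|_{\A_4}.
\end{equation}
This gives the proposition with $C=4c/\theta_p$.

If $\|x_I\|_*=\|x_I\|_{c_0}$, then (\ref{four}) is clear. Otherwise $\|x_I\|_*=\theta_j\|x_I\|_j>0$ for some $j\ge p$. Split $I$ into $I'=\{i\in I:m_i<j\}$ and $I''=I\setminus I'$. The number $\theta_j\|z_i\|_j$ is at most $1$ for the last $i\in I'$, and at most $2^{-i}$ for the other $i\in I'$. Thus
\begin{equation}\label{head}
\theta_j\|x_{I'}\|_j\le2\|y_{I'}\|_{c_0}\le c\,\|y_{I'}\|.
\end{equation}

By (\ref{finite}), $\|x_{I''}\|_j\le\sum_l\|E_lx_{I''}\|_*$ for some $\F_j[\A_R]$-admissible $(E_l)$. Lemma \ref{cut} and (\ref{zflat}) give
\[
\|x_{I''}\|_j\le\sum_s\|x_{I_s}\|_*+c\sum_{i\in J}|a_i| .
\]
No $I_s$ equals $I$, as that would force $\|x_I\|_*\le\theta_j\|x_I\|_*$. So (\ref{four}) applies to each $I_s$ and splits it into at most four sets. Together with the singletons from $J$, these form subsets $Q_0<\dots<Q_t$ of $I''$ such that $(q(Q_h))_{h=0}^t$ is $\F_j[\A_{8R}]$-admissible and
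\[
\|x_{I''}\|_j\le c\sum_{h=0}^t\|y_{Q_h}\|.
\]
(If there are no such sets, (\ref{head}) already proves (\ref{four}).)

Since $k_{\min Q_h}>\min q(Q_{h-1})$, the set $\{k_{\min Q_h}:1\le h\le t\}$ belongs to $\F_j[\A_{8R}]$. It lies in $M_j$, because $m_i\ge j$ on $I''$. By (\ref{two}), it is the union of two successive, possibly empty, members of $\F_j$. Group $Q_1,\dots,Q_t$ accordingly into two sets $A<B$. Then $\theta_j\sum_{h\ge1}\|y_{Q_h}\|\le\|y_A\|+\|y_B\|$. As $I'<Q_0<A<B$, adding (\ref{head}) yields
\[
\|x_I\|_*\le c\bigl(\|y_{I'}\|+\|y_{Q_0}\|+\|y_A\|+\|y_B\|\bigr)\le c\,\|y_I\|_{\A_4}.\qedhere
\]
\end{proof}

The next two propositions concern subsequences of the basis. They are due to Leung and Tang \cite[Theorems 4 and 12]{LT2}, and are quoted in \cite{LT3}. The tools above give short proofs of both.

\begin{proposition}\label{model}
If $(\dagger)$ holds, then $[(e_k)_{k\in M}]$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model for every $M\in[\N]$.
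\end{proposition}

\begin{proof}
Take $\ep$ from $(\dagger)$, and let $\eta_n\uparrow\omega^\xi$ be the sequence defining $\cS_{\omega^\xi}$. Start with $r_1=1$ and $M_0=M$. Given $r_n$, choose $\beta_n<\omega^\xi$ with $\alpha_{r_n}<\omega^{\beta_n}$. By $(\dagger)$, there is $m_n$ such that $\gamma_n=\gamma(\ep,m_n)$ satisfies
\[
\gamma_n+3+(\beta_n+2)+\dots+(\beta_1+2)+\eta_n<\ell(\alpha_{m_n}).
\]
Put $\cH_n=\cS_{\beta_1+2}[\cdots[\cS_{\beta_n+2}[\cS_{\gamma_n+3}]]\cdots]$. By (F1) and (F2), there is $M_n\in[M_{n-1}]$ with
\begin{equation}\label{room}
\cS_{\eta_n}[\cH_n]\cap[M_n]^{<\infty}\subseteq\F_{m_n}.
\end{equation}
Then choose $r_{n+1}$ with $\theta_{r_{n+1}}\le2^{-n}\theta_{m_n}$, and continue. Let
\[
D_n=\frac{2}{\ep(1-\theta_1)}+2^{2-n}.
\]

Fix $k$. For $n=k+1,k,\dots,1$ we construct nonnegative vectors $v$ \emph{of level $n$}, supported arbitrarily far out in $M_k$, with $\|v\|_{r_n}\le D_n$. At level $k+1$ take $v=0$. Suppose that level $n+1$ is done. Lemma \ref{basis} with $\delta=\theta_{m_n}/\ep$ gives, after scaling, a vector $u\ge0$ supported as far out in $M_k$ as we wish, with
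\[
\|u\|\le2/\ep,\qquad\|u\|_{\ell^1}=\theta_{m_n}^{-1},\qquad\supp u\in\cS_{\gamma_n+3}.
\]
Let $w=u+v$, where $v$ has level $n+1$ and is supported after $u$. Then
\[
\theta_j\|w\|_j\le
\begin{cases}
\|u\|+\theta_1\|v\|_{r_{n+1}}\le D_{n+1}&\text{if } j\le r_{n+1},\\
\theta_j\|u\|_{\ell^1}+\|v\|\le2^{-n}+D_{n+1}&\text{if } j>r_{n+1}.
\end{cases}
\]
Also $\|w\|_{c_0}\le D_{n+1}$, so $\|w\|\le D_{n+1}+2^{-n}<D_n$. Take an infinite block sequence $(w_i)$ of such vectors. By Lemma \ref{average} and (\ref{cutn}), some convex combination over a set $I\in\cS_{\beta_n+2}$ satisfies
\[
\Bigl\|\sum_{i\in I}b_iw_i\Bigr\|_{r_n}\le(D_{n+1}+2^{-n})\bigl(1+\theta_{r_n}^{-1}b_I(\F_{r_n})\bigr)\le D_n .
\]
These combinations are the vectors of level $n$.

For each $k$, take a vector $x_k$ of level $1$ from the construction for $k$, in such a way that $(x_k)$ is a block sequence. Then $\|x_k\|\le D_1$. For $n\le k$, let $x_{k,n}$ be the restriction of $x_k$ to the supports of the vectors $u$ introduced at level $n$. It is a convex combination of those vectors, formed by $n$ rounds of averaging. Hence $\|x_{k,n}\|_{\ell^1}=\theta_{m_n}^{-1}$ and $\supp x_{k,n}\in\cH_n\cap[M_n]^{<\infty}$.

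Let $\emptyset\neq F\in\cS_{\omega^\xi}$, and choose $n\le\min F$ with $F\in\cS_{\eta_n}$. By (\ref{room}), $\bigcup_{k\in F}\supp x_{k,n}\in\F_{m_n}$. Therefore
\[
\Bigl\|\sum_{k\in F}a_kx_k\Bigr\|\ge\theta_{m_n}\sum_{k\in F}|a_k|\,\|x_{k,n}\|_{\ell^1}=\sum_{k\in F}|a_k|,
\]
and $(x_k/\|x_k\|)$ is the required spreading model.
\end{proof}

\begin{proposition}\label{nodagger}
If $(\dagger)$ fails, then every $M\in[\N]$ has an infinite subset $N$ with $I_b([(e_k)_{k\in N}])\le\Omega$.
\end{proposition}

\begin{proof}
Let $\ep=\theta_1/2$. There is $\beta<\omega^\xi$ such that $\ell(\alpha_j)\le\gamma(\ep,j)+2+\beta$ for all $j$. Fix $n$ with $\ell(\alpha_n)>2+\beta$ and $\theta_n<\ep\theta_1$. For $j>n$, the maximum defining $\gamma(\ep,j)$ is taken over a nonempty set. Let $(n_1,\dots,n_s)$ attain it, and put $\G_j=(\cdots(\F_n[\F_{n_1}])\cdots)[\F_{n_s}]$. Then
\[
\ell(\io(\G_j))=\gamma(\ep,j)+\ell(\alpha_n)>\ell(\alpha_j).
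\]
By (F2), there are infinite sets $M\supseteq M_{n+1}\supseteq M_{n+2}\supseteq\cdots$ with $\F_j\cap[M_j]^{<\infty}\subseteq\G_j$. For $x\in c_{00}$ supported in $M_j$, repeated use of (\ref{group}) gives
\[
\theta_j\|x\|_j\le\ep\,\theta_{n_1}\cdots\theta_{n_s}\|x\|_{\G_j}\le\ep\|x\|_n .
\]
Choose $N=\{k_1<k_2<\cdots\}\subseteq M$ so that $k_i\in M_j$ for each of the finitely many $j>n$ with $i\theta_j>\ep$. Then $|N\setminus M_j|\le\ep/\theta_j$. Hence, for $x\in c_{00}$ supported in $N$ and $j>n$,
\[
\theta_j\|x\|_j\le\ep\|x\|_{c_0}+\ep\|x\|_n\le\theta_1\|x\|_n .
\]
For $j\le n$, the bound $\theta_j\|x\|_j\le\theta_1\|x\|_n$ is trivial. So $\|x\|\le\max\{\|x\|_{c_0},\theta_1\|x\|_n\}$ for all such $x$, and Proposition \ref{flat} gives the conclusion.
\end{proof}

We can now prove \cite[Theorem 8]{LT3}, with its tameness hypothesis omitted.

\begin{theorem}\label{main}
For a block subspace $Y$ of $X$, the following are equivalent.
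\begin{enumerate}
\item Condition $(\dagger)$ holds, and each block subspace $Z$ of $Y$ contains a block sequence equivalent to a subsequence of $(e_k)$.
\item Each block subspace $Z$ of $Y$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\item Each block subspace $Z$ of $Y$ satisfies $I_b(Z)=I(Z)>\omega^{\omega^\xi}$.
\end{enumerate}
When they hold, $Y$ is arbitrarily distortable. That is, for each $\lambda>1$ there is an equivalent norm $|\cdot|$ on $Y$ such that every infinite dimensional subspace of $Y$ contains $y$ and $z$ with $\|y\|=\|z\|=1$ and $|y|>\lambda|z|$.
\end{theorem}

\begin{proof}
(1)$\implies$(2) follows from Proposition \ref{model}.

(2)$\implies$(3). Let $(y_k)$ be the normalized block basis of $Z$. Take a spreading model $(x_k)$ in $[(y_k)_{k\ge2}]$, with constant $K$. By unconditionality, the sequences $(y_1,(x_k)_{k\in F})$, $F\in\cS_{\omega^\xi}$, form an $\ell^1$-$(K+1)$-tree. Its order is at least $\Omega+1$. Thus $I(Z)>\Omega$, and $I_b(Z)=I(Z)$ by the result of Judd and Odell.

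(3)$\implies$(1). Proposition \ref{equiv} gives a block sequence $(z_i)$ in $Z$ equivalent to a subsequence of $(e_k)$. Equivalent bases have the same block index. If $(\dagger)$ failed, Proposition \ref{nodagger} would therefore give a subsequence of $(z_i)$ whose span has block index at most $\Omega$, contrary to (3).

Finally, assume (3). Let $\delta>0$ and choose $m$ with $\alpha_m>\omega^{g(\delta)+3}$. We use the equivalent norm $\|\cdot\|_m$. Let $Z$ be any block subspace of $Y$. By Proposition \ref{flat}, it contains $z\ne0$ with
\[
\|z\|_m/\|z\|\le\theta_1^{-1}.
\]
Take $(z_i)$ in $Z$ and $(k_i)$ from Proposition \ref{equiv}. By (F2) and Lemma \ref{basis}, there is a convex combination $\sum b_ie_{k_i}$ of norm at most $2\delta$ whose support belongs to $\F_m$. Put $y=\sum b_iz_i$. Then $\|y\|\le2C\delta$. The supports of the $z_i$ with $b_i>0$ are $\F_m$-admissible, so $\|y\|_m\ge1$. Hence
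\[
\|y\|_m/\|y\|\ge(2C\delta)^{-1}.
\]
Thus $\|\cdot\|_m$ distorts every block subspace of $Y$ by a factor of at least $\theta_1/(2C\delta)$, and neither $m$ nor $C$ depends on the subspace. Every infinite dimensional subspace of $Y$ contains arbitrarily small perturbations of normalized block sequences of $Y$, so it is distorted by any smaller factor. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

For the families $\cS_n$, the theorem takes the form given in \cite[Corollary 12]{LT3}.

\begin{corollary}
Let $X=T[(\theta_n,\cS_n)_{n=1}^\infty]$, where $\theta_{m+n}\ge\theta_m\theta_n$ for all $m$ and $n$. Then Theorem \ref{main} holds with $\xi=1$ and with $(\dagger)$ replaced by
\[
\lim_m\limsup_n\theta_{m+n}/\theta_n>0.
\]
\end{corollary}

\begin{proof}
Here $\ell(\alpha_m)=m$ and $\gamma(\ep,m)=\max\{n:\ep\theta_n>\theta_m\}$. So $(\dagger)$ says that, for some $\ep>0$, each $d\ge2$ admits an $n_d$ with $\theta_{n_d+d}\ge\ep\theta_{n_d}$. The displayed condition clearly implies this. Conversely, such integers $n_d$ tend to infinity because $(\theta_n)$ is null, and $\theta_{n_d+m}\ge\ep\theta_{n_d}$ whenever $d\ge m$. Hence $\limsup_n\theta_{m+n}/\theta_n\ge\ep$ for every $m$.
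\end{proof}

\end{document}
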